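# Gauss periods with few values in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Momihara and Xiang showed that three-valued Gauss periods give a self-dual association scheme when an extreme value occurs once. They conjectured a classification when the values are in arithmetic progression. We sharpen their theorem to an equivalence with a structure theorem, and prove their conjecture over $\mathbb F_{p^f}$ for every $f$ and all $p$ above a computable bound depending only on $f$. We prove the Schmidt–White conjecture on two-valued periods in the same range. The two conjectures have at most $Z^{o(1)}$ exceptions of order at most $Z$. We also determine, in every characteristic, when the Feng–Momihara–Xiang construction gives a circulant weighing matrix.

## 1. Introduction

Let $q=p^f$ with $p$ prime, and let $\psi$ be the canonical additive character of $\mathbb F_q$. Let $C\le\mathbb F_q^*$ have index $N\ge2$, and put $G=\mathbb F_q^*/C$. The function
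$$\eta(x)=\sum_{y\in C}\psi(xy)$$
is constant on cosets of $C$. Its values $\eta(g)$, $g\in G$, are the *Gauss periods* of order $N$. They are all rational exactly when $N\mid (q-1)/(p-1)$. We always assume this, and call $(p,f,N)$ a *triple*. A triple is *semiprimitive* if $-1$ is a power of $p$ modulo $N$.

If the periods take three values $\alpha_1<\alpha_2<\alpha_3$, let $I_i\subset G$ and $R_i\subset\mathbb F_q^*$ be the sets where $\eta=\alpha_i$.

### Previous results

The main theorem of Feng, Momihara and Xiang [FMX, Theorem 2.7] says that if $|I_1|=1$ or $|I_3|=1$, then $\{0\},R_1,R_2,R_3$ define a self-dual association scheme. Two conjectures govern the subject.

* **[FMX, Conjecture 4.6].** Suppose the periods take three values in arithmetic progression, one of them exactly once. Then $q=Q^3$ and $|C|=3(Q-1)$ (a *Hamming triple*), or the triple is one of ten listed ones.
* **[SW, Conjecture 4.4].** Suppose the periods take two values. Then the triple is semiprimitive, or $C\cup\{0\}$ is a field (a *subfield triple*), or the triple is one of eleven listed ones.

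The evidence for the first conjecture is a computer search [FMX]. Momihara [Mo] later obtained further three-valued periods from arcs in $\mathrm{PG}(2,Q)$.

Schmidt and White treated the second conjecture under GRH when $\langle p\rangle$ has index $2$ modulo $N$; see also [MWX]. Feng, Hollmann, Li and Xiang [FHLX] recently proved it when the associated code is non-degenerate and has non-standard automorphisms. To my knowledge, neither conjecture was known to have only finitely many exceptions for each $f$.

### New results

Let $t$ be the greatest common divisor of the differences of the periods. It is a power of $p$, and $t^2\mid q$ (Section 2). Write
$$t=p^\theta,\qquad n=q/t^2=p^w .$$
We shall see that $w=0$ exactly for semiprimitive triples. Throughout, $c(f)\ge4$ is the constant of Theorem 2.

**Theorem 1.** *Suppose the periods take exactly three values.*

1. *The sets $\{0\},R_1,R_2,R_3$ define a self-dual association scheme if and only if some value occurs exactly once.*
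2. *In that case at least one of the following holds.*
   * *(a) $N\equiv3\pmod 4$ is prime and $p$ has order $(N-1)/2$ modulo $N$.*
   * *(b) The values are $\alpha,\ \alpha+\sigma t,\ \alpha+\sigma at$, with $\sigma=\pm1$ and $a\ge2$ an integer, and the last value occurs once.*

   *If the values are also in arithmetic progression, then (b) holds with $a=2$.*
3. *If (b) holds and $p>c(f)a^2$, then $a=2$, the triple is a Hamming triple, and the scheme is the Hamming scheme $H(3,Q)$.*

Part 3 needs some restriction on $a$, since [FMX, §4.4] has examples with $f=6$ and $a=p+1$.

The central result makes no assumption on the number of values. Define the *defect*
$$\delta=\min\sum_{g\in G}D_g(D_g-1),$$
where the minimum is over all ways of writing $\eta(g)=\alpha+\sigma tD_g$ with $\alpha,D_g\in\mathbb Z$ and $\sigma=\pm1$. It is a nonnegative even integer, and it vanishes exactly when the periods take two values.

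**Theorem 2.** *For each $f$ there is a computable constant $c(f)$ with the following property. If $w>0$ and $p>c(f)(\delta+1)$, then $t=Q$ is the order of a subfield, and either $C=\mathbb F_Q^*$, or $q=Q^3$ and $|C|=(\delta+1)(Q-1)$.*

The linear dependence on $\delta$ cannot be improved in general: for odd $p$, the triple with $q=p^4$ and $|C|=2(p-1)$ has $\delta=p+1$.

Call a triple *exceptional* if it satisfies the hypothesis of one of the two conjectures but is not a semiprimitive, subfield or Hamming triple. The conjectures predict exactly 21 exceptional triples.

**Theorem 3.**

1. *Every exceptional triple has $p\le3c(f)$. Thus both conjectures hold for $p>3c(f)$.*
2. *For each $w_0$, only finitely many exceptional triples have $w\le w_0$.*
3. *The number of exceptional triples with $N\le Z$, over all $p$ and $f$, is $O_\varepsilon(Z^\varepsilon)$ for every $\varepsilon>0$.*

By comparison, the number of Hamming triples with $N\le Z$ has order $\sqrt Z/\log Z$.

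The last theorem answers the weighing matrix question in [FMX, §5].

**Theorem 4.** *Suppose the periods take exactly three values, in arithmetic progression. The following are equivalent.*

1. *$I_1-I_3$ generates a circulant weighing matrix.*
2. *The order of $p$ modulo $N$ is less than $f$.*
3. *$q=m^6$ and $N=m^2+m+1$ for some power $m$ of $p$.*

All four theorems are unconditional. They do not settle the two conjectures in full: our $c(f)$ is very large, and parts 2 and 3 of Theorem 3 are ineffective because they use Siegel's theorem.

## 2. Preliminaries

We regard $\eta$ as $\sum_g\eta(g)g\in\mathbb Z[G]$ and identify subsets of $G$ with their sums. For $D=\sum D_gg$, write $|D|=\sum D_g$ and $D^{(-1)}=\sum D_gg^{-1}$.

We have $|\eta|=-1$. For a nontrivial character $\chi$ of $G$, the number $\chi(\eta)$ is the Gauss sum of $\chi$, of absolute value $\sqrt q$.

Fix a valuation above $p$, normalized so that $p$ has valuation $1$. By Stickelberger's theorem [BEW, Chapter 11], there is a generator $\omega$ of $\widehat G$ such that $\omega^r(\eta)$ has valuation
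$$v(r)=\sum_{i=0}^{f-1}\Big\{\frac{rp^i}{N}\Big\}\qquad(0<r<N).$$
Here braces denote fractional parts. The $v(r)$ are integers, and $v(r)+v(N-r)=f$.

The integer $t$ divides each $\omega^r(\eta)$, so $t^2\mid q$ and $\theta\le v(r)$. Conversely, by Fourier inversion, $N(\eta(g)-\eta(h))$ is a combination of these Gauss sums with algebraic integer coefficients. Hence, as in [SW, FMX],
$$\theta=\min_r v(r),\qquad w=f-2\theta=2\max_r|v(r)-f/2|. \tag{1}$$

We use the following facts.

* A semiprimitive triple has $v(r)=v(N-r)$, so $w=0$.
* Replacing $(p,f,N)$ by $(p,sf,N)$ multiplies $v,\theta,w$ by $s$.
* The subfield triple with $C=\mathbb F_Q^*$ and $q=Q^j$ has periods $Q-1$ and $-1$. So $t=Q$ and $n=Q^{j-2}$.

**Lemma 5.** *As $D\in\mathbb Z[G]$ ranges over the solutions of $\eta=\alpha G\pm tD$ with $\alpha\in\mathbb Z$, the number $\kappa=|D|$ ranges over all integers with $t\kappa\equiv\pm1\pmod N$. Each such $D$ satisfies*
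$$DD^{(-1)}=n+\lambda G,\qquad \lambda=(\kappa^2-n)/N\in\mathbb Z .$$
*If $0<\kappa<N$, then*
$$\delta=n-\kappa+\frac{\kappa^2-n}{N},\quad\text{equivalently}\quad \kappa(N-\kappa)=n(N-1)-\delta N. \tag{2}$$

*Proof.* Choose $D_0$ with $\eta=\alpha_0G+tD_0$. Then $t|D_0|\equiv-1\pmod N$. The solutions are the elements $\pm D_0+jG$, $j\in\mathbb Z$, which proves the first claim. The product formula follows by applying characters.

The identity coefficient of the product formula gives
$$\sum_g D_g(D_g-1)=n+\lambda-\kappa=\frac{n(N-1)-\kappa(N-\kappa)}N .$$
The admissible values of $\kappa$ in $(0,N)$ all give the same positive value of $\kappa(N-\kappa)$, and the others give negative values. So the minimum is attained when $0<\kappa<N$. ∎

If $w=0$, then (2) forces $\delta=0$. Thus three-valued periods always have $w>0$.

## 3. Replacing $N$ by the value of a polynomial

The next lemma enlarges $N$, without changing $t$, to the value at $p$ of one of finitely many polynomials. Approximating finite subgroups of a torus by closed subgroups is an idea familiar from Lawrence [La].

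**Lemma 6.** *For each $f$ there is a computable $B$ with the following property. For every triple $(p,f,N)$ there are an integer $1\le b\le B$ and a monic divisor $\Phi\in\mathbb Z[X]$ of $(X^f-1)/(X-1)$ such that $\tilde N=b\Phi(p)$ is a multiple of $N$, and $(p,f,\tilde N)$ is a triple with the same $t$.*

*Proof.* Identify the characters of $(\mathbb R/\mathbb Z)^f$ with the elements $u=\sum_{i<f}u_iX^i$ of $\mathbb Z[X]/(X^f-1)$, acting by $x\mapsto\sum u_ix_i$. For $\Phi$ as in the statement, let $T_\Phi$ be the annihilator of the ideal $(\Phi)$.

On the subgroup $\sum x_i=0$, the function $S(x)=\sum\{x_i\}$ takes integer values. Call a point *regular* if none of its coordinates is $0$.

For $m\mid(q-1)/(p-1)$, let $\Gamma_m$ be the cyclic group generated by $(p^i/m)_{0\le i<f}$. Its nonzero points are regular. By (1), the exponent $\theta(m)$ of the triple $(p,f,m)$ is the minimum of $S$ on these points.

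*Choice of constants.* For an integer $A\ge1$, let $\mathcal T(A)$ be the family of subgroups $T$ of $\{\sum x_i=0\}$ that contain a regular point and satisfy
$$bT\subseteq T_\Phi\subseteq T\quad\text{for some }\Phi\text{ and some }1\le b\le A^f .$$
This family is finite, because the torus $(\mathbb R/\mathbb Z)^f/T_\Phi$ has finite $b$-torsion.

For each $T\in\mathcal T(A)$, choose a point $x_T$ minimizing $S$ among the regular points of $T$. This is a finite rational linear programming problem. Choose $0<\epsilon<1/f$ so that every coordinate of every $x_T$ has distance at least $\epsilon$ from $0$. Choose an integer $J\ge1$ with
$$\cos^{2J}(\pi\epsilon)<(2J+1)^{-f},$$
and put $A^+=\max(A+1,(fJ)^f)$.

Now define $A_0=1$, $A_{j+1}=A_j^+$ and $B=A_f^{\,f}$. These numbers depend only on $f$.

*Choice of $\Phi$.* Let $\Phi_d$ be the $d$th cyclotomic polynomial. For $d\mid f$ with $d>1$, put $N_d=\gcd(N,\Phi_d(p))$. There are fewer than $f$ of these numbers. So for some $j<f$, none of them lies in $(A_j,A_{j+1}]$. Put $A=A_j$, take the corresponding $\epsilon$ and $J$, and set
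$$\Phi=\prod_{N_d>A}\Phi_d,\qquad \tilde N=\operatorname{lcm}(N,\Phi(p))=b\Phi(p).$$
Then $\tilde N\mid(q-1)/(p-1)$. Since $N\mid\prod_dN_d$, the integer $b$ divides $\prod_{N_d\le A}N_d$. Hence $b\le A^f\le B$.

Let $T=T_\Phi+\Gamma_N$. We have $b\Gamma_N\subseteq\Gamma_{\Phi(p)}\subseteq T_\Phi$. Thus $T\in\mathcal T(A)$ and $\Gamma_{\tilde N}=\Gamma_N+\Gamma_{\Phi(p)}\subseteq T$. Therefore
$$S(x_T)\le\theta(\tilde N)\le\theta(N). \tag{3}$$

*Approximation of $x_T$.* Let $u$ be a character with all $|u_i|\le J$ that annihilates $\Gamma_N$, so that $N\mid u(p)$. Suppose a factor $\Phi_d$ of $\Phi$ does not divide $u$. Then $\operatorname{Res}(\Phi_d,u)$ is a nonzero multiple of $N_d$. Its absolute value is at most $(fJ)^f\le A^+<N_d$, a contradiction. Hence $\Phi\mid u$, and $u$ annihilates $T$.

The function $F(x)=\prod_i\cos^{2J}(\pi x_i)$ has nonnegative Fourier coefficients, supported on the $u$ with all $|u_i|\le J$. Its constant term is at least $(2J+1)^{-f}$. By the previous paragraph,
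$$\frac1N\sum_{\gamma\in\Gamma_N}F(\gamma-x_T)=\sum_{u\in\Gamma_N^\perp}\widehat F(u)\ge(2J+1)^{-f}>\cos^{2J}(\pi\epsilon).$$
So some $\gamma\in\Gamma_N$ is at distance less than $\epsilon$ from $x_T$ in every coordinate. This $\gamma$ is regular, and $|S(\gamma)-S(x_T)|<f\epsilon<1$. Hence $\theta(N)\le S(\gamma)=S(x_T)$, and equality holds throughout (3). ∎

## 4. Proof of Theorem 2

Every polynomial below belongs to a computable finite set depending only on $f$. We take $c(f)\ge4$ large enough for the finitely many comparisons made. In particular, $n\ge p>4(\delta+1)$.

**Step 1: comparing two defects.** By (2), $N^2/4\ge(n-\delta)N-n$. Since $N\ge2$, this gives $N\ge2n-4\delta>n$. Using it again gives
$$N>4(n-\delta-1)>3n.$$

Take $\tilde N=b\Phi(p)=MN$ from Lemma 6. The triple $(p,f,\tilde N)$ has the same $t$ and $n$; let $\tilde\delta$ be its defect. Choose $\kappa$ with $0<\kappa\le\tilde N/2$ and $t\kappa\equiv\sigma\pmod{\tilde N}$, where $\sigma=\pm1$.

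Equation (2) for $\tilde N$ gives $\kappa\tilde N/2<n\tilde N$. So $\kappa<2n<N$, and (2) also holds for $N$ with this same $\kappa$. It gives $\kappa N>(n-\delta)N-n$. Therefore
$$3n/4<\kappa<2n, \tag{4}$$
and in particular $\kappa^2>n$. Subtracting the two instances of (2), we get
$$\delta=\tilde\delta+(M-1)\frac{\kappa^2-n}{\tilde N}\ \ge\ \tilde\delta\ \ge\ 0. \tag{5}$$

**Step 2: a polynomial identity.** Since $B\Phi(p)\ge N>p^w$ and $p$ is large, we have $\deg\Phi\ge w\ge1$.

Let $P$ be the remainder of $X^{f-\theta}$ modulo $\Phi$. Then $\kappa\equiv\sigma P(p)\pmod{\Phi(p)}$, and $|P(p)|<\Phi(p)$ for large $p$. Hence
$$\kappa=K(p),\qquad K=\sigma P+i\Phi\in\mathbb Z[X]\quad\text{for some }0\le i\le B.$$
By (4), $K$ has degree $w$ and positive leading coefficient.

Modulo $\Phi$ we have $K^2\equiv X^{2f-2\theta}\equiv X^w$. So
$$E=X^w-K+\frac{K^2-X^w}{b\Phi}$$
is a polynomial over $\mathbb Q$, again from a finite set. By (2) and (5),
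$$0\le E(p)=\tilde\delta\le\delta<p/c(f).$$
For $c(f)$ large enough, this forces $E$ to be constant. Thus
$$b\,\Phi\Lambda=K^2-X^w,\qquad\text{where }\Lambda=K-X^w+\tilde\delta\in\mathbb Z[X]. \tag{6}$$

**Step 3: solving the identity.** Call a polynomial *palindromic* if reversing its coefficients leaves it unchanged. The polynomial $\Phi$ is palindromic and squarefree, and $\Phi(1)\ne0$. At each root $\zeta$ of $\Phi$,
$$\zeta^wK(\zeta^{-1})=\sigma\zeta^{w+\theta}=\sigma\zeta^{-\theta}=K(\zeta).$$
So $X^wK(1/X)-K(X)$ vanishes at the roots of $\Phi$, and it also vanishes at $1$. It has degree at most $w$ and at least $w+1$ roots. Hence $K$ is palindromic. By (6), so is $\Lambda$.

Let $k_0\ge1$ be the leading coefficient of $K$. Then $K(0)=k_0$, and the leading coefficient of $\Lambda$ is $\Lambda(0)=k_0+\tilde\delta$. If $k_0\ge2$, the definition of $\Lambda$ makes its leading coefficient $k_0-1$, a contradiction. So $k_0=1$.

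Evaluating (6) at $0$ now gives $b(1+\tilde\delta)=1$. Therefore $b=1$ and $\tilde\delta=0$.

Write $\deg\Lambda=w-e$, where $e\ge1$. Reversing $K=X^w+\Lambda$ gives $K=1+X^e\Lambda$. Hence $(X^e-1)\Lambda=X^w-1$, and $w=ej$ for an integer $j\ge1$. With $Y=X^e$ we obtain
$$\Lambda=\frac{Y^j-1}{Y-1},\qquad K=\frac{Y^{j+1}-1}{Y-1},\qquad\Phi=\frac{Y^{j+2}-1}{Y-1}.$$

**Step 4: conclusion.** Put $Q=p^e$. Since $\Phi\mid X^f-1$, we have $f=se(j+2)$ for an integer $s$. The triple $(p,e(j+2),\tilde N)$ is a subfield triple, whose value of $n$ is $Q^j$. So $w=sej$, which forces $s=1$.

Thus $q=Q^{j+2}$, $t=Q$ and $|C|=M(Q-1)$. Equation (5) becomes
$$\delta=(M-1)\frac{Q^j-1}{Q-1}.$$
If $j=1$, then $M=\delta+1$. If $j\ge2$, then $\delta<p$ forces $M=1$. ∎

## 5. A lower bound for $w$

We use two standard facts about a primitive odd Dirichlet character $\xi$ of conductor $m$.

* The number $B_{1,\xi}=\sum_{r\bmod m}\{r/m\}\xi(r)$ satisfies $|B_{1,\xi}|=\sqrt m\,|L(1,\xi)|/\pi\ne0$ [Wa, Chapter 4].
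* $|L(1,\xi)|\gg_\varepsilon m^{-\varepsilon}$ [MV, Chapter 11]. For real $\xi$ this is Siegel's theorem.

Mean squares of $L(1,\xi)$ over characters trivial on a subgroup, as used below, are studied in [LM].

**Lemma 7.** *If the triple is not semiprimitive, then $w^2\gg_\varepsilon f^{1-\varepsilon}$, uniformly in $p$ and $N$. In particular, $w>0$.*

*Proof.* Let $m$ be the least divisor of $N$ such that $-1\notin H=\langle p\rangle\le(\mathbb Z/m)^*$. Let $\Xi$ be the set of odd characters modulo $m$ that are trivial on $H$. By minimality of $m$, they are all primitive. Also $|\Xi|=\varphi(m)/(2|H|)\ge\varphi(m)/(2f)$.

For $\xi\in\Xi$,
$$\sum_{r\in(\mathbb Z/m)^*}\big(v(rN/m)-f/2\big)\xi(r)=fB_{1,\xi}. \tag{7}$$
Let $\mathcal L$ be the mean of $|L(1,\xi)|^2$ over $\Xi$. Parseval's identity and (1) give
$$|\Xi|f^2m\mathcal L/\pi^2\le\varphi(m)^2w^2/4.$$
Hence $w^2\ge2f\mathcal L/\pi^2$. If $m<100f^2$, the pointwise lower bound for $L(1,\xi)$ finishes the proof.

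Suppose $m\ge100f^2$. Let $\Pi$ be the product of the primes $\ell\le4f$, so that $\log\Pi\le4f\log4<6f$. By orthogonality,
$$\frac1{|\Xi|}\sum_{\xi\in\Xi}L(1,\xi)\prod_{\ell\le4f}\Big(1-\frac{\xi(\ell)}\ell\Big)=\sum_{k\ge1}\frac{\beta(k)}k, \tag{8}$$
where $\beta(k)=\pm1$ if $\gcd(k,\Pi)=1$ and $k\bmod m\in\pm H$, and $\beta(k)=0$ otherwise.

The function $\beta$ is odd and has period $m\Pi$. So it sums to zero over a period, and its partial sums are at most $f\Pi$ in absolute value. By partial summation, the terms with $k>m\Pi$ contribute at most $f/m$ in absolute value.

The term $k=1$ contributes $1$. The negative terms with $k\le m\Pi$ have $k>4f$ and lie in at most $f$ classes modulo $m$. So (8) is at least
$$1-f\Big(\frac1{4f}+\frac{1+\log\Pi}m\Big)-\frac fm\ \ge\ \frac34-\frac{8f^2}m>\frac12 .$$
Since $\prod_{\ell\le4f}(1+1/\ell)\ll\log(4f)$, Cauchy–Schwarz gives $\mathcal L\gg(\log4f)^{-2}$. ∎

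## 6. Proof of Theorem 1

**Part 1.** Let $V$ be the span of the indicator functions of $\{0\},R_1,R_2,R_3$. These functions are even, since $-1\in C$.

For sufficiency we adapt the duality argument of [FMX]. Suppose some $R_i$ equals a single coset $zC$. Then $V$ is spanned by $1_{\{0\}},\,1,\,1_{zC}$ and $\eta$. The Fourier transform
$$\mathcal F\phi(x)=\sum_y\phi(y)\psi(xy/z)$$
interchanges the first two functions, and also the last two, up to scalars. So $\mathcal FV=V$. Since $V$ is closed under pointwise products, it is closed under convolution. The partition is therefore a scheme, and it equals its dual.

Conversely, suppose the partition is a scheme. The Fourier transform of $V$ (with $z=1$) is spanned by the indicators of the dual classes. It consists of $C$-invariant functions and contains $\mathcal F\eta=q1_C$. So $C$ is a dual class. Self-duality gives $|R_i|=|C|$ for some $i$.

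**Part 2.** Let $g_0\in G$ carry the value that occurs once. Write
$$\eta=\alpha G+tg_0D,\qquad D=a+bR.$$
Here $R$ is a nonempty proper subset of $G\setminus\{1\}$, $b\ge1$, $a\notin\{0,b\}$ and $\gcd(a,b)=1$. If $b=1$, then (b) holds, after replacing $D$ by $G-D$ if $a<0$.

Suppose $b\ge2$. By Lemma 5, $a(R+R^{(-1)})+bRR^{(-1)}$ has constant coefficients off the identity. So the coefficients of $R+R^{(-1)}$ off the identity are congruent modulo $b$. They lie in $\{0,1,2\}$, so either $R=R^{(-1)}$ or $R+R^{(-1)}=G-1$.

In the first case, $\chi(D)=\pm\sqrt n$ for all $\chi\ne1$. Then $w=0$, which is impossible.

So $R+R^{(-1)}=G-1$, and $RR^{(-1)}$ is constant off the identity. Counting shows that this constant is $(N-3)/4$. Thus $R$ is a cyclic skew Hadamard difference set. It is classical that $N$ is then prime; here is a short proof.

The element $U=R-R^{(-1)}$ satisfies $\chi(U)^2=-N$ for $\chi\ne1$. So $\sqrt{-N}\in\mathbb Q(\zeta_\ell)$ for every prime $\ell\mid N$. Hence $N$ is an odd power of a single prime $\ell$. If $N>\ell$, then $\ell\mid\chi(U)$ for a faithful $\chi$. The kernel of $\chi$ on $\mathbb Z[G]$ is generated by the sum of the subgroup of order $\ell$. So the coefficients of $U$ on that subgroup are congruent modulo $\ell$. But they are $0$ at the identity and $\pm1$ elsewhere. Thus $N$ is prime.

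Since $\chi(D)\in\mathbb Q(\sqrt{-N})$, we have $v(sr)=v(r)$ for all nonzero squares $s$ modulo $N$. The sums (7), with $m=N$, are nonzero. So every odd character trivial on $p$ is trivial on the squares. As $w>0$, there are $(N-1)/(2\operatorname{ord}_Np)$ such characters. This number must be $1$, which proves (a).

Finally, suppose $0,a,b$ form an arithmetic progression in some order. Then $(a,b)$ is $(2,1)$, $(-1,1)$ or $(1,2)$. The first two give (b) with $a=2$. The third gives $|D|=1+2|R|=N$, contrary to Lemma 5.

**Part 3.** In case (b) we have $0<\delta\le a(a-1)$. So Theorem 2 gives $q=Q^3$ and $t=Q$, and $\mathcal S=C/\mathbb F_Q^*$ is a set of $M=\delta+1<Q/4$ points of $\mathrm{PG}(2,Q)$. Moreover,
$$\eta(x)=-M+Q\,|\mathcal S\cap L_x|,$$
where $L_x$ is the line $\operatorname{Tr}_{q/Q}(xy)=0$. Each coset of $C$ corresponds to $M$ lines.

Through a point of $\mathcal S$, more than $M$ lines meet $\mathcal S$ only once. Through a point outside $\mathcal S$, more than $M$ lines miss $\mathcal S$. So the intersection numbers $0$ and $1$ each occur for more than one coset. The third intersection number is therefore $a$, and exactly $M$ lines attain it.

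Counting pairs of points gives $M=a^2-a+1$. If $a\ge3$, then $\mathcal S$ is a subplane of order $a-1$. Every subplane of $\mathrm{PG}(2,Q)$ has order a power of $p$, which contradicts $a<p$.

So $a=2$ and $\mathcal S$ is a triangle. The Cayley graph of $zC$ is then the Hamming graph $H(3,Q)$. Its adjacency algebra has dimension $4$, so it generates the scheme. ∎

**Remark.** The same argument gives a converse to the arc construction of [Mo]. Suppose the periods take three values in arithmetic progression, an extreme value occurs $u$ times, and $p>c(f)(2u+1)$. Then $\delta\le2u$, so Theorem 2 applies. The intersection numbers must be $0,1,2$, so $C/\mathbb F_Q^*$ is an arc in $\mathrm{PG}(2,Q)$.

## 7. Proof of Theorem 3

An exceptional triple has $w>0$ by Lemma 7. It has $\delta=0$ in the two-valued case, and $\delta=2$ in the three-valued case by Theorem 1(2). Theorem 2 now gives part 1.

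If $w\le w_0$, Lemma 7 bounds $f$, and part 1 then bounds $p$. This gives part 2.

For part 3, fix $w_0\ge3$. By part 2, it suffices to count the exceptional triples with $w>w_0$. Equation (2) gives $N\ge2n-4\delta$, as in Section 4. So there are $O(Z^{1/w_0}\log Z)$ choices of $n=p^w$.

Put $\lambda=\kappa-n+\delta$, with $\kappa$ as in (2). Then (2) reads
$$\lambda\,\big(N-\lambda-2(n-\delta)\big)=(n-\delta)^2-n .$$
The right side is $n(n-1)$ or $(n-1)(n-4)$, so it is nonzero and $O(Z^2)$. By the divisor bound, each $n$ allows $Z^{o(1)}$ choices of $\lambda$, and hence of $N$.

Finally, $p$, $N$ and $w$ determine $f$, because $w/f$ depends only on $p$ and $N$ by (1). The total is at most $Z^{1/w_0+o(1)}$, and $w_0$ is arbitrary. ∎

## 8. Proof of Theorem 4

Put $W=I_3-I_1$, so that $\eta=\alpha_2G+tW$. By Lemma 5, $|W|\ne0$ and
$$(N-1)n+|W|^2=N\sum_g W_g^2\le N(N-1).$$
Hence $1<n<N$.

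The implication (3)⇒(1) is [FMX, §4.1].

If (1) holds, then $|W|^2=n$ by Lemma 5. So $q$ is a square and $\sqrt q\equiv\pm1\pmod N$. The minus sign is excluded because $w>0$. This gives (2).

Now assume (2). Write $q=q_1^e$ with $e$ prime and $N\mid q_1-1$, choosing $e=2$ if possible.

**Step 1: if $e=2$, then $|W|=-\sqrt n$ and $W$ has exactly $n$ nonzero coefficients.**

Here $\sqrt n=q_1/t$ is a positive power of $p$, and $t\sqrt n\equiv1\pmod N$. Since $t|W|\equiv-1\pmod N$, some $D=-W+jG$ has $|D|=\sqrt n$. By Lemma 5, $\sum D_g^2=n$.

The coefficients of $D$ take three consecutive values, and their mean lies in $(0,1)$. The values $0,1,2$ would give $n<2\sqrt n$, which is false. So the values are $-1,0,1$, and $D=-W$.

**Step 2: $(p,f/e,N)$ is a triple.**

Put $v_1(r)=\sum_{i<f/e}\{rp^i/N\}=v(r)/e$. We must show that $v_1(1)\in\mathbb Z$. Suppose not. Both $(p-1)v_1(1)$ and $Nv_1(1)$ are integers, so $e$ divides both $p-1$ and $N$.

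If $e\ge3$, then $v(N/e)=f/e$. So $w\ge f-2f/e\ge f/e$, and $n\ge q_1>N$. This is a contradiction.

If $e=2$, then $p$ is odd, and $v_1(r)\equiv rv_1(1)\pmod1$ gives $v(r)\equiv r\pmod 2$. Let $\iota$ be the involution of $G$, and put
$$U=W\big(1-(-1)^\theta\iota\big).$$
If $r\equiv\theta\pmod 2$, then $\omega^r(U)=0$. For the other $r$, the number $\omega^r(U)=2\omega^r(W)$ is nonzero and has positive valuation; for $r=0$ this uses Step 1.

So $U\ne0$, and by Fourier inversion $p$ divides every coefficient of $U$. This is impossible, since the coefficients lie in $[-2,2]$.

**Step 3: descent.**

Let $\eta_1,t_1,m$ be the quantities $\eta,t,n$ for the triple $(p,f/e,N)$. Then $t=t_1^e$ and $m^e=n<N$, with $m\ge2$. Choose $D_1$ for this triple as in Lemma 5, with $0<\kappa_1=|D_1|\le N/2$. The integer $\lambda_1=(\kappa_1^2-m)/N$ is nonnegative, because $m<N$.

When $e=2$, identify the two quotient groups by the norm map. The Davenport–Hasse theorem [BEW, Theorem 11.5.2] gives $\chi(\eta)=-\chi(\eta_1)^2$ for $\chi\neq1$. Together with Step 1, this yields
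$$W=-D_1^2+\lambda_1G\qquad(e=2). \tag{9}$$

Suppose $\lambda_1=0$.

* If $e$ is odd, then $\sqrt{q_1}=t_1\kappa_1\equiv\pm1\pmod N$. This contradicts either $w>0$ or the choice of $e$.
* If $e=2$, the squares of the coefficients of $D_1$ sum to $m$, so at most $m$ of them are nonzero. By (9), $W$ has at most $m(m+1)/2<m^2$ nonzero coefficients. This contradicts Step 1.

So $\lambda_1\ge1$. Then $\kappa_1^2>N>m^2$, and $\kappa_1\ge m+1$. By (2),
$$(m+1)(N-m-1)\le\kappa_1(N-\kappa_1)\le m(N-1).$$
Hence $N\le m^2+m+1<m^3$, and so $e=2$.

Suppose $\kappa_1\ge m+2$. The same estimate gives $2N\le m^2+3m+4$. We also have $N\ge m^2+1$ and $N\ge2\kappa_1\ge2m+4$. These inequalities force $m=3$, $\kappa_1=5$ and $N\in\{10,11\}$. Since $N\mid\kappa_1^2-m=22$, we get $N=11$ and $\lambda_1=2$.

In that case the coefficients of $D_1$ and their squares both sum to $5$, so $D_1$ is a $5$-subset of $G$. By (9), $W\equiv\sum_{g\in D_1}g^2\pmod2$. So $W$ has five nonzero coefficients, whereas Step 1 requires nine.

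Therefore $\kappa_1=m+1$, and $N$ divides $\kappa_1^2-m=m^2+m+1$. As $N>m^2$, we get $N=m^2+m+1$.

Write $m=p^\ell$. The order of $p$ modulo $N$ divides $3\ell$ and exceeds $2\ell$, so it equals $3\ell$. Thus $f=3\ell s$ for an integer $s$. Comparison with the subfield triple $(p,3\ell,N)$ gives $n=m^s$. Hence $s=2$ and $q=m^6$. ∎

In this family the three multiplicities are $(m^2-m)/2$, $m+1$ and $(m^2+m)/2$. One of them equals $1$ only for $m=2$, which is the Hamming triple with $Q=4$. So the Feng–Momihara–Xiang conjecture also holds, in every characteristic, whenever $\operatorname{ord}_Np<f$.
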